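\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{slashed}
\def\BR#1{\ensuremath{\text{Br}(#1)}}
\begin{document}

\title{Tighter constraints on minimally coupled exotic lepton triplets\\
and their contribution to the electron electric dipole moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vector-like lepton triplets of hypercharge $-1$ modify the gauge couplings of ordinary leptons through a positive semidefinite flavor matrix $\lambda$. We combine the event counts of seventeen $\tau$ decay searches with electroweak data and obtain $|\lambda_{e\tau}|<1.7\times10^{-4}$ and $|\lambda_{\mu\tau}|<1.8\times10^{-4}$ at 90\% credibility. The allowed flavor violating rates are about three times smaller than those permitted by the limits used so far. We also calculate the electron electric dipole moment that the triplets induce at two loops. The result is given in closed form for any number of heavy triplets and any mass ratios, and it probes phases that $\lambda$ does not contain.
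\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations show that lepton flavor is not conserved, which makes it natural to look for heavy particles that mix with the Standard Model (SM) leptons. One of the few renormalizable options is a vector-like $SU(2)_L$ triplet of hypercharge $-1$. Chua and Law \cite{CL} expressed its low-energy effects through a $3\times3$ matrix $\lambda$. Their main result was the set of limits
\begin{equation}\label{old}
|\lambda_{\alpha\alpha}|\lesssim3\times10^{-3},\quad
|\lambda_{e\mu}|<5.3\times10^{-7},\quad
|\lambda_{e\tau}|<5.0\times10^{-4},\quad
|\lambda_{\mu\tau}|<4.8\times10^{-4}.
\end{equation}

Better limits are known. Electroweak fits \cite{dA,dB,Criv} confine the diagonal entries to a few times $10^{-4}$, and $\mu$-$e$ conversion in gold gives $|\lambda_{e\mu}|<1.5\times10^{-7}$ (see \cite{Dab} for a recent survey of vector-like leptons). For the $\tau$ entries, Crivellin {\it et al.} \cite{Criv} use the combined limits $\BR{\tau\to3e}<1.4\times10^{-8}$ and $\BR{\tau\to3\mu}<1.1\times10^{-8}$, which translate into\footnote{Limits of order $10^{-7}$ on the $Z\tau e$ coupling are attributed to $\tau\to e\mu\mu$ in \cite{AA}. They cannot apply to $\lambda_{e\tau}$: by (\ref{r1}), such a coupling gives a branching ratio near $10^{-15}$.}
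\begin{equation}\label{sota}
|\lambda_{e\tau}|<3.2\times10^{-4},\qquad|\lambda_{\mu\tau}|<3.0\times10^{-4}.
\end{equation}

We go beyond these results in two ways. First, we lower (\ref{sota}) to $1.7\times10^{-4}$ and $1.8\times10^{-4}$. The Heavy Flavor Averaging Group combines event counts one decay mode at a time \cite{HFLAV}, while effective theory analyses such as \cite{EFT} start from published limits. In this model a single parameter fixes all $\tau\to\ell$ rates, so the counts of different modes can enter one likelihood. The positivity of $\lambda$ then brings in electroweak data, an idea used for seesaw models in \cite{Biggio}.

Second, we obtain the electron electric dipole moment (EDM). With two different vector-like representations an EDM can arise at one loop \cite{IW}, and two-loop dipoles have been studied in that setting \cite{two}. Two-loop EDMs from sterile neutrinos are also known \cite{AT}. We know of no such calculation for the triplets.

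The model is set up in Sec.~\ref{s:model}. Electroweak and lepton flavor violating (LFV) constraints are derived in Secs.~\ref{s:ew} and \ref{s:lfv} and merged in Sec.~\ref{s:fit}. The EDM is the subject of Sec.~\ref{s:edm}.

\section{Model with exotic lepton triplets}\label{s:model}

In the notation of \cite{CL}, we add $n$ triplets with
\begin{equation}\label{L}
-\mathcal L\supset\text{Tr}[\overline E_RM_EE_L]+\overline L_LYE_R\phi+\overline L_LY_\ell\,\phi\,\ell_R+h.c.,\qquad
E=\begin{pmatrix}E^-/\sqrt2&E^0\\E^{--}&-E^-/\sqrt2\end{pmatrix}.
\end{equation}
Here $Y_\ell$ and $M_E=\text{diag}(M_j)$ are real and diagonal, and $M_j\gg v=246$~GeV. Neutrino masses play no role. The matrix of interest is
\begin{equation}
\lambda=\frac{v^2}{8}\,YM_E^{-2}Y^\dagger .
\end{equation}
It is a Gram matrix, so
\begin{equation}\label{pos}
\lambda_{\alpha\alpha}\ge0,\qquad|\lambda_{\alpha\beta}|^2\le\lambda_{\alpha\alpha}\lambda_{\beta\beta}.
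\end{equation}
In particular, the negative diagonal values fitted in \cite{CL} cannot be realized.

The light left-handed states contain the admixtures $\Theta_\ell=vM_E^{-1}Y^\dagger/2$ of $E^-$ and $\Theta_\nu=-\sqrt2\,\Theta_\ell$ of $E^0$, with $\Theta_\ell^\dagger\Theta_\ell=2\lambda$. Isospin acts on $E$ by commutation. Hence $E^0$ and $E^-$ have $I_3=1$ and $0$, and the $\overline{E^0}W^+E^-$ coupling is $-\sqrt2$ times that of a doublet. To first order in $\lambda$, with $s_w=\sin\theta_w$,
\begin{equation}\label{coup}
g^Z_{\ell_L}=-\tfrac12+s_w^2+\lambda,\qquad g^Z_{\ell_R}=s_w^2,\qquad
g^Z_\nu=\tfrac12+2\lambda,\qquad g^W=1-3\lambda+4\lambda=1+\lambda .
\end{equation}
These agree with \cite{dA,Criv}. The sign of $\lambda$ in $g^W$ is opposite to that in \cite{CL}.

\section{Constraints from $W$ and $Z$ observables}\label{s:ew}

We need the shape of the electroweak likelihood, so we construct it in linearized form. Let $\delta=\lambda_{ee}+\lambda_{\mu\mu}$. Muon decay measures $(1+\delta)$ times the Fermi constant of the Lagrangian. At fixed $\alpha$, $M_Z$ and measured $G_F$, this shifts $s_w^2=0.2315$ by $s_w^2c_w^2\delta/(c_w^2-s_w^2)=0.331\,\delta$. Since $\Gamma_f\propto(1-\delta)(g_{f_L}^2+g_{f_R}^2)$, (\ref{coup}) gives
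\begin{gather}
\Delta\ln\Gamma_{\alpha}=-1.20\,\delta-4.27\lambda_{\alpha\alpha},\qquad
\Delta\ln\Gamma_\text{had}=-1.47\,\delta,\qquad
\Delta\ln\Gamma_\text{inv}=-\delta+\tfrac83\text{Tr}\,\lambda,\nonumber\\
\Delta s^2_{\text{eff},\alpha}=0.331\,\delta+0.463\lambda_{\alpha\alpha},\qquad
\Delta\ln M_W=-0.215\,\delta .
\end{gather}
The value of $V_{ud}$ extracted from $\beta$ decay is multiplied by $1-\lambda_{\mu\mu}$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
observable&measured&SM&residual$/10^{-4}$&coefficients of $(\lambda_{ee},\lambda_{\mu\mu},\lambda_{\tau\tau})$\\
\hline
$\sigma^0_\text{had}$ [nb]&41.480(33)&41.4929(81)&$-3.1\pm8.2$&$(-5.02,-0.75,-0.78)$\\
$R_e$&20.804(50)&20.7464(86)&$27.8\pm24.5$&$(4.00,-0.28,0)$\\
$R_\mu$&20.785(33)&20.7464(86)&$18.6\pm16.4$&$(-0.28,4.00,0)$\\
$R_\tau$&20.764(45)&20.794(9)&$-14.4\pm22.0$&$(-0.28,-0.28,4.27)$\\
$M_W$ [GeV]&80.3602(99)&80.3545(59)&$0.7\pm1.43$&$(-0.215,-0.215,0)$\\
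\hline
$s^2_{\text{eff},e}$&0.23157(16)&0.231534(62)&$0.4\pm1.74$&$(0.79,0.33,0)$\\
$s^2_{\text{eff},\mu}$&0.23093(39)&0.231534(62)&$-6.0\pm3.95$&$(0.33,0.79,0)$\\
$\sum_q|V_{uq}|^2$&0.9984(7)&1&$-16\pm7$&$(0,-1.9,0)$\\
$g^W_\mu/g^W_e$&1.0010(9)&1&$10\pm9$&$(-1,1,0)$\\
$g^W_\tau/g^W_\mu$&1.0010(14)&1&$10\pm14$&$(0,-1,1)$\\
\hline
\end{tabular}
\caption{Electroweak inputs \cite{LEP,dB21,CMS,PDG,Criv}. Residuals and coefficients are relative in the upper block and absolute in the lower one. The SM values are the full predictions of \cite{dB21}, with the $\tau$ mass correction added to $R_\tau$. The entry $s^2_{\text{eff},e}$ averages the results from $A_e=0.1516(21)$, from $A_{FB}^{0,b}=0.0996(16)$ and the hadron collider value $0.23175(29)$.}\label{t:ew}
\end{table}

The inputs are listed in Table~\ref{t:ew}. We leave out $\Gamma_Z$, which has little weight and is correlated with $\sigma^0_\text{had}$, and we neglect the remaining correlations, which are of order $0.1$. The deficit in first-row CKM unitarity is kept, although it weakens the limits. With $x_\alpha=10^4\lambda_{\alpha\alpha}$, the sum of squares is
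\begin{equation}
\chi^2=\text{const}+x^T\begin{pmatrix}0.650&0.163&0.056\\0.163&0.258&0.001\\0.056&0.001&0.052\end{pmatrix}x-2\,(0.186,\,0.666,\,-0.040)\,x .
\end{equation}
Its minimum over $x_\alpha\ge0$ lies at $(0,2.58,0)$. Minimizing over $x_\mu$ alone leaves
\begin{equation}\label{chi}
\Delta\chi^2=0.547x_e^2+0.110x_ex_\tau+0.052x_\tau^2+0.47x_e+0.086x_\tau .
\end{equation}
The profile condition $\Delta\chi^2<2.71$ gives $x_e<1.8$, $x_\mu<5.8$ and $x_\tau<6.5$.

Now fix $p=10^4|\lambda_{e\tau}|$. By (\ref{pos}) we have $x_ex_\tau\ge p^2$, and (\ref{chi}) is smallest on the boundary $x_e=kp$, $x_\tau=p/k$. The coefficient of $p^2$ is at least $2\sqrt{0.547\times0.052}+0.110>0.44$ for every $k>0$, and that of $p$ is positive. Therefore
\begin{equation}\label{prof}
\Delta\chi^2(p)=0.44\,p^2+(\text{a nondecreasing function of }p).
\end{equation}
The analogous restriction on $\lambda_{\mu\tau}$ is weak because the data prefer $\lambda_{\mu\mu}>0$, and we do not use it.

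\section{Constraints from LFV $\tau$ decays and $\mu$-$e$ conversion}\label{s:lfv}

\subsection{Tree-level decay rates}

Exchange of the $Z$ boson gives
\begin{equation}\label{Leff}
\mathcal L_\text{eff}=-4\sqrt2\,G_F\lambda_{\ell\tau}\,(\overline\ell\gamma^\rho P_L\tau)\sum_f\overline f\gamma_\rho(I_3P_L-Qs_w^2)f+h.c.
\end{equation}
We use the low-energy value $s_w^2=0.238$, so that charged leptons have $g_L=-0.262$ and $g_R=0.238$. Write $\BR{\tau\to X}=b_X|\lambda_{\ell\tau}|^2$, $B_e=\BR{\tau\to e\nu\overline\nu}=0.1782$ and $r_i=m_i^2/m_\tau^2$. Then
\begin{align}
b_{\ell\ell'\ell'}&=4B_e\left[(g_L^2+g_R^2)(1-8r_\ell-16r_{\ell'})+8r_{\ell'}g_Lg_R\right],\qquad\ell'\ne\ell,\label{r1}\\
b_{3\ell}&=4B_e\left[(2g_L^2+g_R^2)(1-24r_\ell)+4r_\ell(4g_Lg_R-g_R^2)\right],\label{r2}\\
b_{\ell V}&=12\pi^2B_e\,c_V^2\,\frac{f_V^2}{m_\tau^2}(1-r_V)^2(1+2r_V),\qquad
c_\rho=\sqrt2(1-2s_w^2),\quad c_\phi=1-\tfrac43s_w^2 .\label{r3}
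\end{align}
For massless leptons (\ref{r1}) and (\ref{r2}) are the rates of \cite{CL}. The correction $-8r_i$ for each final lepton is the one familiar from muon decay, and the last terms come from interference through mass insertions. Equation (\ref{r3}) is the standard $\tau\to V\nu$ rate with $V_{ud}$ replaced by $c_V$. We take $f_\rho=209$~MeV from $\tau\to\pi\pi\nu$ and $f_\phi=225$~MeV from $\phi\to e^+e^-$. The muon mass lowers $b_{\mu\rho}$ and $b_{\mu\phi}$ by 1.2\% and 1.6\%.

\subsection{Joint likelihood}

Table~\ref{t:tau} contains the latest counting search of each $B$ factory experiment for $\tau\to3\ell$, $\ell\rho$ and $\ell\phi$, including those with upward fluctuations. The unbinned analysis of \cite{BII2} is not a counting search and is left out.

\begin{table}[ht]
\begin{tabular}{|c|c||c|c|c|c|c||c|c|c|c|c|}
\hline
search&$N_\tau/10^9$&mode&$b_X$&$\epsilon$ [\%]&$S_i$&$n_i\ (B_i)$&mode&$b_X$&$\epsilon$ [\%]&$S_i$&$n_i\ (B_i)$\\
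\hline
Belle \cite{Be3}&1.438&$3e$&0.138&6.0&0.119&0&$3\mu$&0.123&7.6&0.134&0\\
&&$e\mu\mu$&0.083&6.1&0.073&0&$\mu ee$&0.087&9.3&0.116&0\\
BaBar \cite{Ba3}&0.860&$3e$&0.138&8.6&0.102&0&$3\mu$&0.123&6.6&0.070&0\\
&&$e\mu\mu$&0.083&6.4&0.046&0&$\mu ee$&0.087&8.8&0.066&0\\
Belle \cite{BeV}&1.796&$e\rho$&0.145&8.49&0.221&1 (0.80)&$\mu\rho$&0.143&7.78&0.200&0\\
&&$e\phi$&0.118&6.45&0.137&0&$\mu\phi$&0.116&5.59&0.116&0\\
BaBar \cite{BaV}&0.829&$e\rho$&0.145&7.31&0.088&1 (1.32)&$\mu\rho$&0.143&4.52&0.054&0\\
&&$e\phi$&0.118&6.43&0.063&0&$\mu\phi$&0.116&5.18&0.050&6 (2.76)\\
Belle II \cite{BII}&0.779&&&&&&$3\mu$&0.123&20.42&0.196&1 (0.7)\\
\hline
total&&&&&0.849&&&&&1.002&\\
\hline
\end{tabular}
\caption{Published numbers of $\tau$ decays $N_\tau$, efficiencies $\epsilon$, observed counts $n_i$ and expected backgrounds $B_i$. The column $S_i=10^{-8}N_\tau\epsilon\,b_X$ is the signal expected at $|\lambda_{\ell\tau}|=10^{-4}$. The background drops out of the likelihood when $n_i=0$.}\label{t:tau}
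\end{table}

Let $w=10^8|\lambda_{\ell\tau}|^2$. The product of Poisson probabilities is proportional to $\prod_ie^{-S_iw}(1+S_iw/B_i)^{n_i}$, that is,
\begin{align}
L_{e\tau}&=e^{-0.849w}(1+0.276w)(1+0.067w),\label{Le}\\
L_{\mu\tau}&=e^{-1.002w}(1+0.280w)(1+0.018w)^6 .\label{Lm}
\end{align}
We use a prior that is flat in the branching ratio, and hence in $w\ge0$.

Two elementary facts make the limits explicit. For a density proportional to $e^{-s}P(s)$ with $P$ a polynomial, integration by parts gives the tail probability
\begin{equation}\label{tail}
T(s)=e^{-s}\sum_{k\ge0}P^{(k)}(s)\Big/\sum_{k\ge0}P^{(k)}(0).
\end{equation}
Also, multiplying a density by a nonincreasing function cannot raise its quantiles, so dropping such a factor is conservative.

For (\ref{Le}), put $s=0.849w$. Then $T=e^{-s}(1+0.313s+0.0176s^2)$, which equals $0.1$ at $s=3.05$, or $w=3.60$. In (\ref{Lm}) we drop the nonincreasing factor $(1+0.018w)^6e^{-0.108w}$ and put $s=0.894w$. Then $T=e^{-s}(1+0.238s)$, which equals $0.1$ at $s=2.82$, or $w=3.15$. Thus $\tau$ decays alone give
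\begin{equation}\label{tauonly}
|\lambda_{e\tau}|<1.9\times10^{-4},\qquad|\lambda_{\mu\tau}|<1.8\times10^{-4}.
\end{equation}
These limits hold in any model whose LFV decays are governed by (\ref{Leff}).

Like (\ref{sota}), they rely on published efficiencies, which assume phase space decay distributions. They are not sensitive to the systematic errors. Lowering every $S_i$ by 10\% raises them by 5\%, and lowering every $B_i$ by its quoted uncertainty raises them by less than 10\%.

\subsection{$\mu$-$e$ conversion in atomic nuclei}

For completeness we recall the known limit on the remaining entry \cite{Criv}. The conversion rate is $8G_F^2m_\mu^5|\lambda_{e\mu}|^2[V^n-(1-4s_w^2)V^p]^2$. For gold, $V^p=0.0974$, $V^n=0.146$ and the capture rate is $8.7\times10^{-18}$~GeV \cite{Kit,Criv}, so the conversion ratio is $33|\lambda_{e\mu}|^2$. The experimental limit of $7\times10^{-13}$ \cite{SIN} gives $|\lambda_{e\mu}|<1.5\times10^{-7}$.

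\section{Global fit on the elements of $\lambda$ and its implications}\label{s:fit}

We multiply (\ref{Le}) by the electroweak profile likelihood $e^{-\Delta\chi^2(p)/2}$, where $p^2=w$. By (\ref{prof}) it is conservative to keep only the factor $e^{-0.22w}$. With $s=1.069w$, (\ref{tail}) becomes $T=e^{-s}(1+0.261s+0.0119s^2)$. This equals $0.1$ at $s=2.93$, or $w=2.74$. Collecting the 90\% limits on the individual entries, we have
\begin{equation}\label{main}
\begin{pmatrix}\lambda_{ee}&|\lambda_{e\mu}|&|\lambda_{e\tau}|\\|\lambda_{\mu e}|&\lambda_{\mu\mu}&|\lambda_{\mu\tau}|\\|\lambda_{\tau e}|&|\lambda_{\tau\mu}|&\lambda_{\tau\tau}\end{pmatrix}
<\begin{pmatrix}1.8\times10^{-4}&1.5\times10^{-7}&1.7\times10^{-4}\\1.5\times10^{-7}&5.8\times10^{-4}&1.8\times10^{-4}\\1.7\times10^{-4}&1.8\times10^{-4}&6.5\times10^{-4}\end{pmatrix}.
\end{equation}
This tree-level result holds for any number of heavy triplets and is independent of their masses.

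Every entry improves on (\ref{old}), but only the $e\tau$ and $\mu\tau$ entries improve on later work. Relative to (\ref{sota}), they reduce the allowed rates by factors of $3.7$ and $2.8$. They are also stronger than what follows from (\ref{pos}) and the fit of \cite{dB}. That fit bounds the mixing angles $\sqrt{2\lambda_{\alpha\alpha}}$ by $0.016$, $0.024$ and $0.029$ at 95\% confidence, which implies $|\lambda_{e\tau}|<2.3\times10^{-4}$ and $|\lambda_{\mu\tau}|<3.5\times10^{-4}$. Setting $T=0.05$ above gives $1.9\times10^{-4}$ and $2.0\times10^{-4}$. Our diagonal limits are looser than those of \cite{dB}, which predate the revision of the LEP luminosity \cite{JJ} and the present CKM deficit.

Using Table~\ref{t:tau} and $\BR{Z\to\ell^\pm\tau^\mp}=0.535|\lambda_{\ell\tau}|^2$, the model predicts
\begin{align}
\BR{\tau\to3e}&<3.8\times10^{-9},&\BR{\tau\to e\rho}&<4.0\times10^{-9},&\BR{Z\to e^\pm\tau^\mp}&<1.5\times10^{-8},\nonumber\\
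\BR{\tau\to3\mu}&<3.9\times10^{-9},&\BR{\tau\to\mu\rho}&<4.5\times10^{-9},&\BR{Z\to\mu^\pm\tau^\mp}&<1.7\times10^{-8}.
\end{align}
The $Z$ rates lie more than two orders of magnitude below the direct limits of \cite{ATLAS}.

\section{Contribution to the electron electric dipole moment}\label{s:edm}

None of the observables above is sensitive to CP violation. The simplest CP-odd invariants that involve the electron are
\begin{equation}
\mathcal J_{jk}=\text{Im}\,\Lambda_{jk},\qquad\Lambda_{jk}=Y_{ej}(Y^\dagger Y)_{jk}Y^*_{ek}=\Lambda_{kj}^* ,
\end{equation}
the analogs of the Dirac-type invariants of \cite{AT}. They first appear at two loops, and only the part of a loop function that is antisymmetric in $j,k$ can multiply them. We define $d_e$ by $\mathcal L=-\frac i2d_e\,\overline e\sigma^{\mu\nu}\gamma_5eF_{\mu\nu}$ and calculate it at order $e\,m_eY^4/M^2$, with $e>0$. Corrections of relative order $v^2/M^2$ and $Y_\ell^2$, and higher loops, are omitted.

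\subsection{Contributing graphs}

At this order $d_e$ is fixed by the imaginary part of the dimension-six dipole coefficient. Loops at the weak scale could contribute only through operators generated at one loop and at order $Y^4$. Among the operators that feed the dipole at one loop \cite{DS}, these are the currents $(\phi^\dagger i\overleftrightarrow D\phi)(\overline L\gamma L)$. Their coefficient matrices are hermitian, and only the real $ee$ entries enter. We may therefore work in the unbroken phase, with a small Higgs mass $m$ as infrared regulator, and compute the lepton two-point function in a background of constant $\phi^0$ and constant electromagnetic field.

We use Euclidean space, measure charges $q$ in units of the electron charge, and absorb that charge in $F_{\mu\nu}$. With $\Pi=p-qA$ we have $\slashed\Pi^2=\Pi^2+q\Sigma$, where $\Sigma=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$. Only $E_R$ has Yukawa couplings, so every fermion line is $-iS$, with $S=\slashed\Pi G$ and $G=(\slashed\Pi^2+M^2)^{-1}$. To first order in $F$, in Fock-Schwinger gauge, a line from $y$ to $x$ is
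\begin{equation}\label{prop}
\int_0^\infty\!\frac{d\alpha}{(4\pi\alpha)^2}\,e^{-\frac{(x-y)^2}{4\alpha}-\alpha M^2-\frac{iq}2x\wedge y}\times
\begin{cases}1&\text{(scalar)},\\1-q\alpha\Sigma&(G),\\ \slashed N-\frac12q\alpha\{\slashed N,\Sigma\}&(S),\end{cases}
\end{equation}
where $x\wedge y=F_{\mu\nu}x_\mu y_\nu$ and $N=i(x-y)/2\alpha$.

The effective action consists of the graphs that cannot be split by cutting one light line. Those with a closed fermion loop have real flavor factors. The others are of two kinds.

(i) {\it Self-energies of $L_L$.} The one-loop graph gives a hermitian flavor matrix and no EDM. The two-loop rainbow contains $S_j\mathcal BS_k$, where $\mathcal B$ is the $L\phi$ bubble with its counterterm. By (\ref{prop}), $\mathcal B=\slashed\Pi f_1(\slashed\Pi^2)+\{\slashed\Pi,\Sigma\}f_2(\slashed\Pi^2)$ for some functions $f_{1,2}$. This commutes with $\slashed\Pi^2$ up to $O(F^2)$, so the graph is symmetric in $j,k$ and gives no EDM. This is Shabalin's cancellation \cite{Shab}.

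(ii) {\it Graphs with one $Y_\ell$ vertex and one background $\phi^0$.} Number the Yukawa vertices $1,\dots,5$ from the outgoing $e_L$ to the incoming $e_R$. Odd vertices carry $\phi$ and even ones carry $\phi^\dagger$, so the background attaches at 1, 3 or 5. If it attaches at 5, the graph is reducible. If it attaches at 1, the adjacent triplet line is a tree line whose factor $\slashed\Pi$ acts on the external electron and costs another power of $m_e$. The same two remarks dispose of the one-loop graphs. If it attaches at 3, the scalar pairing (12)(45) is reducible.

Only the crossed graph remains, with the background at 3 and scalar lines (14) and (25).

\subsection{The crossed graph}

The two fermion lines meeting at vertex 3 combine into $\slashed\Pi^{-1}S_k=G_k$. We are left with $S_j$ from 2 to 1, $G_k$ from 4 to 2, and a massless $S$ from 5 to 4. Let $s_1$ and $s_2$ be the charges that the scalars carry from 4 to 1 and from 5 to 2. The first and last fermion lines then have $q_j=1-s_1$ and $q_0=1-s_2$. From
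\[
\overline LE\phi=\overline\nu\,(E^-\phi^+/\sqrt2+E^0\phi^0)+\overline\ell\,(E^{--}\phi^+-E^-\phi^0/\sqrt2),
\]
the possible charges and the products of their vertex factors are
\begin{equation}\label{weights}
(s_1,s_2)=(0,0):\ \tfrac14,\qquad(-1,1):\ -\tfrac12,\qquad(0,1):\ -\tfrac12 .
\end{equation}

Give $S_j$ and the scalar (14) the proper times $Au$ and $A\bar u$, where $\bar u=1-u$. Give the massless fermion and the scalar (25) the times $Bt$ and $B\bar t$, and give $G_k$ the time $C$. Define
\[
U=AB+AC+BC,\qquad a=BC/U,\qquad b=AC/U,\qquad c=1-u-t .
\]
Place the vertices at $x_4=0$, $x_2=z$, $x_1=\bar uz+\xi$ and $x_5=tz+\eta$. The position integrals give $(16\pi^2U)^{-2}$ times an average over independent Gaussian vectors. Suppressing $\delta_{\mu\nu}$, their variances are $\langle zz\rangle=2ABC/U$, $\langle\xi\xi\rangle=2Au\bar u$ and $\langle\eta\eta\rangle=2Bt\bar t$. The fermion numerators are $N_1=i(\xi/u-z)/2A$ and $N_2=-i(z+\eta/t)/2B$, so
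\begin{equation}\label{wick}
\langle N_1\xi\rangle=i\bar u,\quad\langle N_1z\rangle=-ia,\quad
\langle N_2z\rangle=-ib,\quad\langle N_2\eta\rangle=-i\bar t,\quad
\langle N_1N_2\rangle=-\frac C{2U}.
\end{equation}
The coefficient $\kappa$ of $\Sigma$ has three parts.

The spin terms in (\ref{prop}) give, since $\gamma_\mu\Sigma\gamma_\mu=0$,
\begin{equation}
\kappa_1=q_jub+q_0ta .
\end{equation}

After the phase of the straight line from $x_5$ to $x_1$ is factored out, the remaining phase is $e^{-i\Phi/2}$ with $\Phi=(q_j-t)\,\xi\wedge z-(q_0-u)\,z\wedge\eta-\xi\wedge\eta$. Evaluating $-\frac i2\langle\slashed N_1\slashed N_2\Phi\rangle$ with (\ref{wick}) gives
\begin{equation}
\kappa_2=-(q_j-t)\bar ub-(q_0-u)\bar ta+\bar u\bar t .
\end{equation}

Finally, at $F=0$ the graph is $\langle\slashed N_1\slashed N_2\,e^{-ip\cdot(cz+\xi-\eta)}\rangle$. In the background, its $p^2$ term becomes $\Pi^2=\slashed\Pi^2-\Sigma$, and $\slashed\Pi^2$ is negligible on shell. Minus the coefficient of $p^2$ is
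\begin{equation}
\kappa_3=-(\bar u-ca)(\bar t-cb)-2(c^2ab+u\bar ub+t\bar ta).
\end{equation}

The sum is
\begin{equation}\label{kappa}
\kappa=b\left[q_j(2u-1)+\bar u(1-3u)\right]+a\left[q_0(2t-1)+\bar t(1-3t)\right]-3c^2ab .
\end{equation}
The four factors of $-i$ multiply to one. The Euclidean mass term therefore becomes $m_e\overline e_L(1+\zeta\Sigma)e_R$, where
\begin{equation}\label{zeta}
\zeta=\frac{\sum_{jk}\Lambda_{jk}J_{jk}}{(16\pi^2)^2},\qquad
J_{jk}=\int\frac{A\,dA\,B\,dB\,dC\,du\,dt}{U^2}\;\kappa\;e^{-AuM_j^2-CM_k^2-(A\bar u+B\bar t)m^2},
\end{equation}
summed with the weights (\ref{weights}). In Minkowski space $\Sigma$ corresponds to $-\frac e2\sigma^{\mu\nu}F_{\mu\nu}$, so $d_e=-e\,m_e\,\text{Im}\,\zeta$.

Put $\sigma=A+C$. As $m\to0$, the $B$ integrals are
\begin{equation}
\int\frac{B\,dB}{U^2}\,b=\frac1{2\sigma^2},\qquad
\int\frac{B\,dB}{U^2}\,ab=\frac C{3\sigma^3},\qquad
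\int\frac{B\,dB}{U^2}\,a\,e^{-B\bar tm^2}=-\frac C{\sigma^3}\ln\bar t+(\text{independent of }t).
\end{equation}
The bracket multiplying $a$ in (\ref{kappa}) integrates to zero over $t$, so the logarithm of $m$ cancels. Its integral against $-\ln\bar t$ is $q_0/2-1/6$. We also have $\int dt\,3c^2=1-3u\bar u$.

Now set $y=C/\sigma$ and $x=(1-y)u$, integrate over $\sigma$, and insert $q_j=1-s_1$ and $q_0=1-s_2$. For each charge assignment,
\begin{equation}\label{xy}
J_{jk}=\int_{x,y\ge0,\;x+y\le1}\!\!dx\,dy\;\frac{s_1(1-2u)-s_2y+(u^2+2xu-2x)}{2\,(xM_j^2+yM_k^2)} .
\end{equation}
Substitute $(x,y)=\omega(\vartheta,1-\vartheta)$. The Jacobian cancels the factor $\omega$ in the denominator, and
\begin{equation}\label{total}
u^2+2xu-2x=\frac{\partial}{\partial\omega}\left[\omega x(u-1)\right].
\end{equation}
This integrates to zero because $u=1$ at $\omega=1$. The graph thus vanishes when both scalars are neutral.\footnote{Consequently, vector-like singlets of hypercharge $-1$ induce no EDM at this order. A different dipole that vanishes as a total derivative, at one loop, was found in \cite{AH}.} The remaining integral is
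\[
g(\vartheta)\equiv-\int_0^1u\,d\omega=\frac{\vartheta}{1-\vartheta}+\frac{\vartheta\ln\vartheta}{(1-\vartheta)^2},
\]
and we obtain
\begin{equation}\label{h}
J_{jk}=\int_0^1d\vartheta\;\frac{s_1\left[\frac12+g(\vartheta)\right]-\frac14s_2(1-\vartheta)}{\vartheta M_j^2+(1-\vartheta)M_k^2}.
\end{equation}

Two checks are available. In $D=4-2\varepsilon$ dimensions with $m=0$, the bracket multiplying $a$ becomes $q_0[(D-2)t/2-\bar t\,]+\bar t(\bar t-Dt/2)$. Its $t$ integral times the infrared pole $-1/\varepsilon$ is again $q_0/2-1/6$.

The graph is also linear in the charges, so the coefficients of $s_1$ and $s_2$ can be computed with neutral external legs, as vacuum integrals in momentum space. This gives, respectively,
\begin{equation}
\frac12\int_0^\infty\!dk^2\,\frac{M_j^2\left[k^2-M_k^2\ln(1+k^2/M_k^2)\right]}{k^4(k^2+M_j^2)^2},\qquad
-\frac14\int_0^\infty\!\frac{k^2\,dk^2}{(k^2+M_j^2)(k^2+M_k^2)^2}.
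\end{equation}
The second reproduces (\ref{h}) after one Feynman parameter is introduced. The first agrees with it at equal masses, where both give $(\pi^2/6-3/2)/M^2$, and in the leading behavior for $M_j\gg M_k$ and $M_j\ll M_k$.

\subsection{Result and constraints}

The weighted sums of $s_1$ and $s_2$ in (\ref{weights}) are $\frac12$ and $-1$, so the numerator of (\ref{h}) becomes $(2-\vartheta+2g)/4$. Partial fractions then give $J_{jk}=f(M_j^2/M_k^2)/M_k^2$, with
\begin{equation}
f(r)=\frac{\ln r-1}{2r}+\frac{\ln r-r+1}{4(r-1)^2}+\frac{\pi^2/6-\text{Li}_2(1-r)}{2r^2}.
\end{equation}
Taking the antisymmetric part in (\ref{zeta}), we arrive at
\begin{equation}\label{edm}
d_e=\frac{e\,m_e}{(16\pi^2)^2}\sum_{j<k}\frac{\mathcal J_{jk}}{M_jM_k}\,\mathcal A\!\left(\frac{M_k}{M_j}\right),\qquad
\mathcal A(\rho)=\rho f(\rho^2)-\frac{f(\rho^{-2})}{\rho}.
\end{equation}
The numerator $(2-\vartheta+2g)/4$ decreases with $\vartheta$, so $\mathcal A>0$ for $\rho>1$. At $\rho=1,2,3,5,10$ its values are $0$, $0.093$, $0.126$, $0.142$ and $0.127$, with the maximum near $\rho=5$.

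The prefactor in (\ref{edm}) is $4.04\times10^{-28}\,e\,\text{cm}\;\text{TeV}^2$. The limit $|d_e|<4.1\times10^{-30}\,e$\,cm \cite{JILA} therefore requires
\begin{equation}\label{edmb}
\Big|\sum_{j<k}\frac{\mathcal J_{jk}\,\mathcal A(M_k/M_j)}{M_jM_k}\Big|<1.0\times10^{-2}\ \text{TeV}^{-2}.
\end{equation}

For two triplets the EDM is controlled by LFV. For $\beta=\mu$ or $\tau$, let $X_j=v^2Y_{ej}Y^*_{\beta j}/8M_j^2$, so that $\lambda_{e\beta}=X_1+X_2$. This flavor contributes $64M_1^2M_2^2\,\text{Im}(X_1X_2^*)/v^4$ to $\mathcal J_{12}$. If $\varphi$ is the relative phase of $X_1$ and $X_2$, then
\[
|\lambda_{e\beta}|\ge2|X_1X_2|^{1/2}\,|\cos(\varphi/2)|\ge|X_1X_2|^{1/2}\,|\sin\varphi| .
\]
Inserting this in (\ref{edm}) gives
\begin{equation}\label{link}
|d_e|\le\frac{8e\,m_e\,|\mathcal A(M_2/M_1)|}{(16\pi^2)^2v^2}\sum_{\beta=\mu,\tau}|Y_{e1}Y_{e2}Y_{\beta1}Y_{\beta2}|^{1/2}\,|\lambda_{e\beta}| .
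\end{equation}
With (\ref{main}), this is at most $1.3\times10^{-30}\,Y_\text{max}^2\;e$\,cm, where $Y_\text{max}$ is the largest $|Y_{\alpha j}|$. Hence, for $n=2$, (\ref{edmb}) adds to (\ref{main}) only if $Y_\text{max}\gtrsim1.8$.

As an allowed example, take $(M_1,M_2)=(5,10)$~TeV, $Y_{ej}=(0.35,\,0.7)$, $Y_{\tau j}=(0.7,\,1.4i)$ and $Y_{\mu j}=0$. Then $|\lambda_{e\tau}|=1.05\times10^{-4}$ and $d_e=1.8\times10^{-31}\,e$\,cm.

For three triplets there is no bound like (\ref{link}). Choose masses $M$, $2M$ and $10M$, set $Y_{\mu j}=0$, and let $X_1,X_2,X_3$ for $\beta=\tau$ be the sides of a closed triangle in the complex plane. Then $\lambda$ is diagonal. However, $d_e$ is proportional to the area of the triangle times $2\mathcal A(2)+20\mathcal A(5)-10\mathcal A(10)\simeq1.75$, which is nonzero.

\section{Conclusion}

We have revisited the constraints on lepton triplets of hypercharge $-1$. A joint likelihood of leptonic and hadronic $\tau$ decay searches, supplemented by electroweak data through the positivity of $\lambda$, gives $|\lambda_{e\tau}|<1.7\times10^{-4}$ and $|\lambda_{\mu\tau}|<1.8\times10^{-4}$. The corresponding rates are seven to nine times below those allowed in \cite{CL}, and about three times below those allowed by (\ref{sota}). For the other entries of $\lambda$ we claim no improvement over the recent literature.

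We have also shown that the leading electron EDM comes from a single two-loop graph, and we have evaluated it in (\ref{edm}). For two triplets it is bounded by the LFV couplings, and the present measurement is restrictive only at large Yukawa couplings. For three or more triplets it can be nonzero when all tree-level LFV amplitudes vanish.

\end{document}
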